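\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathcal C}
\newcommand{\Op}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Jc}{\mathcal J}
\newcommand{\T}{\mathbb T}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{Divergence of the short distance expansion\\ in $P(\varphi)_2$ quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two questions about the operator product expansion (OPE) beyond finite loop order. The setting is Euclidean $P(\varphi)_2$-theory with an interaction of any even degree $d\ge4$, including $\varphi^4$. First, we prove that the expansion of the exact two-point function in powers and logarithms of the distance is asymptotic, but {\em diverges} at almost every distance, for every positive coupling. Second, we prove that the perturbation series of the OPE coefficient of the identity has radius of convergence zero at almost every distance, in every renormalization scheme compatible with the field equation and with dimensional analysis. This refutes, for these models, the conjecture that OPE coefficients are analytic in the parameters of the theory. Both results follow from a formula for the highest logarithm at order $|x|^{2n}$. We obtain it by matching the singularity on the total diagonal with those on the partial diagonals. The formula is a sum of squares, and we show that it grows like $(n!)^{(d-2)/2}$.
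\end{abstract}

\section{Introduction}

Wilson's operator product expansion (OPE) \cite{Wilson},
\begin{equation}\label{ope}
\vp(x)\vp(0)\sim\sum_B \C^B_{\vp\vp}(x)\,\Op_B(0),
\end{equation}
separates the short distance behavior of a quantum field theory, carried by the coefficients $\C^B_{\vp\vp}$, from the properties of the state, carried by the expectation values of the composite fields $\Op_B$. In a superrenormalizable theory the coefficients are computed as power series in the couplings. Each order is a power of $|x|$ times a polynomial in $\log|x|$. The expectation value of \eqref{ope} then becomes a series in powers and logarithms of the distance, which we call the {\em short distance expansion}.

There are several reasons to hope that such series converge. The OPE converges in unitary conformal theories \cite{PRER}. In $\vp^4$-theory in four dimensions it converges at each fixed loop order, even at large distances \cite{HK,HH,HHK}. Moreover, it has long been conjectured that all non-analytic dependence on the couplings resides in the expectation values $\bra\Op_B\ket$, so that the perturbation series of the coefficients converge \cite{Zam,GM,HW}. On the other side, Shifman has given heuristic arguments that the expansion at large momentum diverges \cite{Shifman}. Liu \cite{Liu} found such a divergence, caused by logarithms, at next-to-leading order of the $1/N$ expansion of a two-dimensional quartic model. These findings do not decide the question in position space, where the term of order $|x|^{2n}$ is smaller than its momentum space counterpart by a factor of about $(n!)^2$. The rigorous non-perturbative results closest to our setting, \cite{SZZ} for $\vp^4_2$ and \cite{KVW} for the sine-Gordon model, concern the first terms of the expansion.

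Our {\em first result} is that the short distance expansion diverges in the $P(\vp)_2$ models \cite{GJ}. We normalize the field so that the free covariance is $C=4\pi(-\Delta+m^2)^{-1}$ on $\R^2$, with $m>0$. The interaction is
\begin{equation}\label{model}
\frac1\pi\int d^2x\ \wick{P_0(\vp(x))}_C\,,\qquad P_0'(t)=g\,t^{d-1}+\text{lower powers},
\end{equation}
where $g>0$ and $d\ge4$ is even. Throughout, $b:=d-2$.

\begin{thm}\label{thm1}
Let $\bra\,\cdot\,\ket$ be a rotation invariant $P(\vp)_2$ state (defn.~\ref{defstate}), for instance the infinite volume $\vp^4_2$-theory at any coupling.
\begin{enumerate}
\item[(i)] There are unique polynomials $p_n$ such that, for every $M$ and for $x\to0$,
\begin{equation}\label{sde}
\bra\vp(x)\vp(0)\ket=\sum_{n=0}^M|x|^{2n}\,p_n(-\log|x|^2)+O(|x|^{2M+1}).
\end{equation}
\item[(ii)] For $n\ge1$ we have $p_n(L)=a_n\,g^nL^{1+bn/2}+\text{lower powers of }L$. The numbers $a_n$ depend only on $n$ and $d$, and there is a constant $K=K(d)$ with
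\begin{equation}\label{growth}
K^{-n}(n!)^{b/2}\le a_n\le K^n(n!)^{b/2}\qquad\text{for all }n\ge2d.
\end{equation}
\item[(iii)] There is a polar set $E\subset\mathbb C$ such that $\sup_n|p_n(L)|/(n!)^\theta=\infty$ for all $L\notin E$ and all $\theta<b/2$. In particular, the series in \eqref{sde} diverges whenever $-\log|x|^2\notin E$.
\end{enumerate}
\end{thm}

A polar set has Hausdorff dimension zero, so the series diverges at almost every distance, however small. The $p_n$ are determined by the two-point function itself, and no choice of composite fields enters the statement. The theorem is compatible with convergence at fixed loop order, because the large term at order $|x|^{2n}$ first appears at order $g^n$.

\medskip\noindent
One might suspect that the expectation values $\bra\Op_B\ket$ are responsible for the divergence. Our {\em second result} shows that it is already present in a single OPE coefficient. We treat the mass term as part of the interaction and multiply all couplings by a parameter $\varepsilon$. The coefficient of the identity in \eqref{ope} is then a formal series
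\begin{equation}\label{pert}
\C^{\bf 1}_{\vp\vp}(x)=-\log|x|^2+\sum_{n\ge0}\varepsilon^n\,\C_n(x,0).
\end{equation}

\begin{thm}\label{thm2}
In every renormalization scheme (defn.~\ref{defscheme}), the series \eqref{pert} has radius of convergence zero for almost every $x\in\R^2$. More precisely, for each unit vector $e$ there is a polar set $E$ such that $\sup_n|\C_n(re,0)|/(n!)^\theta=\infty$ whenever $-\log r^2\notin E$ and $\theta<b/2$.
\end{thm}

For $\vp^4_2$ this says that $\C^{\bf 1}_{\vp\vp}(x)$ is not a convergent power series in $(m^2,g)$. It is not a convergent power series in $g$ at $m=0$ either.

\medskip\noindent
Following Holland and Hollands \cite{HH}, who extended \cite{HK}, we represent the remainder of a short distance expansion by an oversubtracted quantity. We also treat the total diagonal and the partial diagonals separately, by splitting a function of several points into pieces that are singular on only one partial diagonal each. In \cite{HH} a similar splitting is applied to the renormalization group flow equation and gives upper bounds. We work with the field equation, whose use for computing OPE coefficients goes back to \cite{Hollands,HO}. The splitting then gives an exact recursion for the highest logarithms. In two dimensions this recursion acts in the same way on $z$ and on $\bar z$. It therefore preserves sums of squares, which makes a lower bound possible.

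Three classical tools also enter. The Taylor subtracted Newton potential is used as in Bers \cite{Bers}. Our recursion is a many-point version of the fact that the logarithmic part of a two-dimensional fundamental solution is the Riemann function \cite{Gar}. The use of potential theory to obtain divergence outside a polar set is familiar from normal form theory \cite{PM}.

Section~\ref{secAn} explains the analyticity conjecture. Section~\ref{secFrame} sets up the field equation and derives the asymptotic expansion. The highest logarithms are computed and bounded in section~\ref{secBounds}, and the two theorems are proved in sections~\ref{secThm1} and~\ref{secThm2}.

\paragraph*{Notations and conventions:} A point $x_i\in\R^2$ has the complex coordinate $z_i$, and $\partial_i\bar\partial_i=\frac14\Delta_{x_i}$. On $(\R^2)^N$ we put $\square=\sum_i\partial_i\bar\partial_i$. We write
\[
G(x)=-\log|x|^2,\qquad G_{ij}=G(x_i-x_j),\qquad L=-\log r^2,
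\]
so that $\partial\bar\partial G=-\pi\delta$ and $G(rx)=L+G(x)$. The letter $X$ denotes a finite list of points and $|X|$ its length. A sum over $S\subset X$ runs over sets of positions in the list. The list consisting of $k$ copies of $x$ is $x^{[k]}$. We set $(j)_s=j!/(j-s)!$ for $s\le j$ and $(j)_s=0$ otherwise. In section~\ref{secBounds}, $K$ stands for constants that depend only on $d$ and may change from line to line.

A function $w$ is {\em almost homogeneous of degree $k$} if
\begin{equation}\label{ah}
w(rX)=r^k\sum_{p\ge0}L^p\,w_p(X)\qquad\text{for all }r>0,
\end{equation}
with finitely many non-zero $w_p$. Each $w_p$ is a linear combination of dilates of $w$. So it is almost homogeneous and has the local regularity of $w$. If $w$ is continuous, all $w_p$ grow at most polynomially.

\section{Analyticity in the couplings}\label{secAn}

The free field illustrates the conjecture. Its two-point function $2K_0(m|x|)$ contains $\log m$, and so is not analytic in $m^2$. But every $\log m$ can be attributed to the expectation values of composite fields. The OPE coefficients that remain are entire functions of $m^2$.

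The expansion of OPE coefficients in powers of the mass parameters was part of Wilson's original proposal \cite{Wilson}. Their analyticity is a working hypothesis of conformal perturbation theory \cite{Zam}; see \cite{GM} for a discussion of its status. Hollands and Wald \cite{HW} proposed to define a quantum field theory by its OPE coefficients. They raised the possibility that the perturbation series of these coefficients converge, which would allow one to construct interacting theories by summing them. The review \cite{HW2} mentions convergence as an unresolved issue.

Jaffe \cite{Jaffe} proved that the perturbation series of the Green's functions of these models diverge. His argument counts Feynman graphs whose amplitudes all have the same sign. It does not carry over to OPE coefficients, for two reasons. First, the amplitudes that define the coefficients carry infrared subtractions of growing order, and have no evident sign. Second, the coefficients are ambiguous. A redefinition $\Op_B\to\Op_B+c_B{\bf 1}$ changes $\C^{\bf 1}$ by $-\sum_Bc_B\,\C^B$, and the infinitely many constants $c_B$ may themselves grow factorially. Thus one has to find a part of $\C^{\bf 1}$ that no such redefinition affects, and control its sign. We show that the highest logarithm at each order is such a part.

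\section{The field equation framework}\label{secFrame}

\subsection{Normal ordered Schwinger functions}

We need only two properties of the interacting measure. Let $D_h$ be the derivation with $D_h\,\wick{\vp^j}_C(f)=j\,\wick{\vp^{j-1}}_C(hf)$, and put $V(h)=\pi^{-1}\wick{P_0'(\vp)}_C(h)$.

\begin{defn}\label{defstate}
A $P(\vp)_2$ state is the expectation in a probability measure $\mu$ on $\mathcal S'(\R^2)$ with the following properties.
\begin{enumerate}
\item[(S1)] For $1\le j<d$ and $f\in C_0^\infty$, the Wick power $\wick{\vp^j}_C(f)$ exists as the $L^2(\mu)$ limit of the Wick powers of the mollified field. For some $p<\infty$ and all $q<\infty$ it satisfies
$\|\wick{\vp^j}_C(f)\|_{L^q(\mu)}\le c_q(\|f\|_{L^1}+\|f\|_{L^p})$.
\item[(S2)] For $f\in C_0^\infty$ and every polynomial $A$ in these Wick powers,
\[
\bra\vp(f)A\ket=\bra D_{Cf}A\ket-\bra V(Cf)A\ket .
\]
\end{enumerate}
\end{defn}

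These are the $\vp^j$ bounds and the integration by parts formula. When $P_0$ is an even polynomial plus a linear term, Euclidean invariant measures with these properties are constructed in \cite[chs.~11 and 12]{GJ}, with no restriction on the size of the couplings.

It is convenient to normal order with respect to $G$ rather than $C$. We define
\begin{equation}
W(x_1,\dots,x_N)=\bra\,\wick{\vp(x_1)\cdots\vp(x_N)}_G\,\ket,\qquad W(\emptyset)=1,
\end{equation}
so that $\bra\vp(x)\vp(0)\ket=G(x)+W(x,0)$. We also define a polynomial $P$ by
\begin{equation}\label{defP}
\wick{P'(\vp)}_G=\wick{P_0'(\vp)}_C+\tfrac14m^2\vp,\qquad P'(t)=\sum_{j=0}^{d-1}g_jt^j .
\end{equation}
The leading coefficient is unchanged, $g_{d-1}=g$.

\begin{lemma}\label{lemDS}
In a $P(\vp)_2$ state the functions $W$ are symmetric and continuous, also at coinciding points. As distributions they satisfy
\begin{equation}\label{DS}
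\partial_1\bar\partial_1W(x_1,X)=\sum_{j=0}^{d-1}g_j\sum_{S\subset X}(j)_{|S|}\prod_{y\in S}G(x_1-y)\ W\big(x_1^{[j-|S|]},X\setminus S\big).
\end{equation}
\end{lemma}

This is standard, and appendix~\ref{appA} gives the derivation. We denote the right side of \eqref{DS} by $\Rc_1[W]$ and the corresponding expression for the variable $x_i$ by $\Rc_i[W]$. With $\Rc=\sum_i\Rc_i$ we have $\square W=\Rc[W]$. The terms of the short distance expansion will satisfy a graded version of these equations.

\begin{defn}\label{defformal}
A formal solution is a family of functions $W_n(X)$, for $n\ge0$ and lists $X$ of any length, such that:
\begin{enumerate}
\item[(F1)] $W_n$ is symmetric and continuous, and $W_n(\emptyset)=\delta_{n,0}$;
\item[(F2)] $W_n$ is almost homogeneous of degree $2n$;
\item[(F3)] $\partial_i\bar\partial_iW_n=\Rc_i[W_{n-1}]$ as distributions, where $W_{-1}=0$.
\end{enumerate}
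\end{defn}

\subsection{Oversubtracted Newton potentials}

In this subsection $x$ and $y$ denote points of $\R^D$, where $D=2N\ge2$. Let $\Gamma$ be the standard fundamental solution of $\square$. Let $\T^j_x$ extract the term of order $j$ of the Taylor series at $x=0$. For $k\ge1$ put
\[
\Gamma_k(x,y)=\Big(1-\sum_{j\le k}\T^j_x\Big)\Gamma(x-y).
\]
The subtracted terms are harmonic polynomials in $x$. We fix $q\in(D,\infty)$ and write $\|f\|_\rho$ for the $L^q$ norm of $f(\rho\,\cdot)$ on $\{\frac12<|y|<1\}$.

\begin{lemma}\label{lemNewton}
Let $f\in L^q_{\rm loc}(\R^D)$.
\begin{enumerate}
\item[(a)] Suppose $\|f\|_\rho=O(\rho^{\alpha-2})$ for $\rho\le1$, with $1\le k<\alpha<k+1$. Then $v(x)=\int_{|y|<1}\Gamma_k(x,y)f(y)\,dy$ is continuous, solves $\square v=f$ in the unit ball, and is $O(|x|^\alpha)$.
\item[(b)] Suppose $f$ is almost homogeneous of degree $k-2$, with $k\ge2$. Then
\[
\Kc f(x)=\int_{|y|<1}\Gamma_{k-1}(x,y)f(y)\,dy+\int_{|y|>1}\Gamma_k(x,y)f(y)\,dy
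\]
is continuous and almost homogeneous of degree $k$, and $\square\Kc f=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Gamma_k(rx,ry)=r^{2-D}\Gamma_k(x,y)$. This also holds for $D=2$, where the term $\log r$ cancels. We claim that
\begin{equation}\label{shell}
\int_{\rho/2<|y|<\rho}|\Gamma_k(x,y)f(y)|\,dy\le c\,\rho^2\|f\|_\rho\,\min\Big\{\Big(\frac{|x|}\rho\Big)^k,\Big(\frac{|x|}\rho\Big)^{k+1}\Big\}.
\end{equation}
By scaling it suffices to take $|x|=1$. For $\rho\le\frac12$ we estimate each term of $\Gamma_k$ separately and get $|\Gamma_k|\le c|y|^{2-D-k}$. For $\rho\ge4$, Taylor's theorem gives $|\Gamma_k|\le c|y|^{1-D-k}$. In between we use H\"older's inequality and $\Gamma\in L^{q/(q-1)}_{\rm loc}$. This proves \eqref{shell}.

Summing \eqref{shell} over dyadic values of $\rho$ shows that all the integrals converge locally uniformly in $x$, and gives the bound in (a). Locally, $v$ and $\Kc f$ differ from the Newton potential of an $L^q$ function by a harmonic function. Hence they are continuous and solve the stated equations.

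Finally, substituting $y\to ry$ and using \eqref{ah} gives
\[
\Kc f(rx)=r^k\sum_pL^p\Big[\Kc f_p(x)+\int_{1<|y|<1/r}\T^k_x\Gamma(x-y)\,f_p(y)\,dy\Big],
\]
with the orientation of the radial integral reversed if $r>1$. The last integrand is almost homogeneous of degree $-D$ in $y$. In polar coordinates it is a polynomial in $\log|y|$ integrated against $d|y|/|y|$. So the integral is a polynomial in $L$.
\end{proof}

\subsection{The short distance expansion}

\begin{prop}\label{propExp}
Let $W$ be a family of continuous symmetric functions with $W(\emptyset)=1$ and $W(-X)=W(X)$. Assume that \eqref{DS} holds when all points lie in the unit disc. Then there is a unique formal solution $(W_n)$ such that, for all $M\ge-1$ and $0<\delta<1$,
\begin{equation}\label{Wexp}
W(rX)=\sum_{n=0}^MW_n(rX)+O(r^{2M+2-\delta})\qquad(r\to0),
\end{equation}
locally uniformly in $X$.
\end{prop}

\begin{proof}
We use induction on $M$, simultaneously for all $N=|X|\ge1$. The case $M=-1$ follows from continuity. Suppose that \eqref{Wexp} holds for some $M$, with $W_0,\dots,W_M$ continuous and almost homogeneous.

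Products of the $G_{ij}$ lie in $L^q_{\rm loc}$, and $G(rx)=L+G(x)$. So $\Rc[W_n]$ is in $L^q_{\rm loc}$ and is almost homogeneous of degree $2n$. For the same reason, $f=\Rc[W]-\sum_{n\le M}\Rc[W_n]$ satisfies $\|f\|_\rho=O(\rho^{2M+2-\delta})$ for every $\delta$. Apply lemma~\ref{lemNewton}(a) to $f$, with $k=2M+3$ and $\alpha=2M+4-\delta$. The function
\[
W-\sum_{n\le M}\Kc\Rc[W_n]-v
\]
is harmonic in the unit ball, and we expand it in its Taylor series to order $2M+3$. This writes $W$ as a sum of continuous almost homogeneous functions plus $O(r^\alpha)$. The only terms of odd degree are homogeneous polynomials. They disappear when we average over $X\to-X$. Thus \eqref{Wexp} holds for $M+1$.

The functions $r^kL^p$ form an asymptotic scale. So the $W_n$ are unique, independent of $M$, and symmetric. Property (F3) follows by inserting \eqref{Wexp} into the rescaled equation \eqref{DS}, integrating against a test function, and comparing coefficients.
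\end{proof}

\subsection{OPE coefficients}\label{secCoeff}

Replace $P$ by $\varepsilon P$, and consider the perturbative expansions
\[
\wick{\vp(x_1)\cdots\vp(x_N)}_G\sim\sum_B\C^B(x_1,\dots,x_N)\,\Op_B(0).
\]
Here the $\Op_B$ form a basis of the composite fields modulo the field equation, and one of them is the identity. The hierarchy \eqref{DS} is linear, and it is not affected by spectator fields away from the $x_i$. Since the $\Op_B$ are independent, each $\C^B$ has to satisfy it separately. Also, $\varepsilon$ has mass dimension two. If the renormalization scale enters only through logarithms, the term of order $\varepsilon^n$ in $\C^{\bf 1}$ has to be almost homogeneous of degree $2n$. These requirements, together with continuity of the normal ordered products, are all that we ask of a scheme.

\begin{defn}\label{defscheme}
By the identity coefficient in a renormalization scheme we mean any series $\C^{\bf 1}=\sum_n\varepsilon^n\C_n$ for which $(\C_n)$ is a formal solution.
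\end{defn}

\noindent{\bf Remark:} The usual construction from Feynman integrals gives such a series. Let $W^{(j)}(X)$ be the term of order $\varepsilon^j$ in the free expectation value of
\[
\wick{\vp(x_1)\cdots\vp(x_N)}_G\ \exp\Big(-\frac\varepsilon\pi\int_{|y|<1}\wick{P(\vp(y))}_G\,d^2y\Big),
\]
evaluated by Wick's theorem with propagator $G$. It is a finite sum of integrals of products of logarithms, and so is continuous. It is even in $X$. In the unit disc it satisfies $\partial_i\bar\partial_iW^{(j)}=\Rc_i[W^{(j-1)}]$. The proof of proposition~\ref{propExp} gives expansions of the $W^{(j)}$ with terms $W^{(j)}_n$, and $\C_n=W^{(n)}_n$ is a formal solution. The terms with $j\ne n$ carry powers of the radius of the disc, and belong to the expectation values of composite fields.

\section{Bounds on the highest logarithms}\label{secBounds}

Throughout this section $(W_n)$ is an arbitrary formal solution. We write
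\[
W_n(rX)=r^{2n}\sum_pL^p\,W_{n,p}(X),
\]
with $W_{n,p}=0$ for $p<0$. Rescaling (F3) and comparing powers of $L$ gives
\begin{equation}\label{DSp}
\begin{split}
\partial_1\bar\partial_1W_{n,p}(x_1,X)=\sum_jg_j\sum_{T\subset S\subset X}&(j)_{|S|}\prod_{y\in T}G(x_1-y)\\
&\times W_{n-1,\,p-|S|+|T|}\big(x_1^{[j-|S|]},X\setminus S\big).
\end{split}
\end{equation}
Suppose that, for lists of a given length, $W_{n,p'}=0$ for all $p'>p$. Composing two dilations then gives
\begin{equation}\label{scal}
W_{n,p-1}(rX)=r^{2n}\big[W_{n,p-1}(X)+p\,L\,W_{n,p}(X)\big].
\end{equation}

\subsection{Decomposition according to partial diagonals}

Let $\Hc_N$ be the space of functions on $(\R^2)^N$ of the form
\begin{equation}\label{Had}
R_0+\sum_{i<j}R_{ij}\,G_{ij},
\end{equation}
where $R_0$ and the $R_{ij}$ are polynomials. Each term of the sum is singular on just one partial diagonal. Let $\Hc^0_N$ be the subspace in which each $R_{ij}$ is divisible by $|x_i-x_j|^2$. Its elements are continuous.

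\begin{lemma}\label{lemH}
The polynomials in \eqref{Had} are uniquely determined by the function. Let $u$ be continuous and of polynomial growth. If $\square u$ is a polynomial, so is $u$. If $\square u\in\Hc_N$, then $u\in\Hc^0_N$.
\end{lemma}

The elementary proof is in appendix~\ref{appB}. We now put
\[
\ell(N,n)=\tfrac12(N+bn),
\]
and call $\tau=\ell(N,n)-p$ the {\em depth} of the $N$-point function $W_{n,p}$.

\begin{lemma}[Decomposition of the highest logarithms]\label{lemDec}
The function $W_{n,p}$ vanishes if $\tau<0$. It is a polynomial if $\tau<1$, and it belongs to $\Hc^0_N$ if $\tau<2$.
\end{lemma}

\begin{proof}
The case $N=0$ is (F1). For $N\ge1$ we use induction on $n$. The function $W_0$ is harmonic and grows at most like a power of a logarithm. So it is constant, and the claim holds for $n=0$.

Let $n\ge1$. On the right side of \eqref{DSp}, the function of order $n-1$ has $N-1+j-2|S|$ arguments. Its depth is therefore
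\begin{equation}\label{depth}
\tau'=\tau-|T|-\tfrac12(d-1-j).
\end{equation}
If $\tau<1$, only terms with $T=\emptyset$ survive, and they are polynomials. If $\tau<2$, the terms with $|T|\ge2$ vanish, and those with $|T|=1$ are polynomials times one factor $G$. The terms with $T=\emptyset$ are elements of some $\Hc^0_{N'}$ with several arguments set equal to $x_1$. The logarithms between these arguments drop out, because they are multiplied by the squared distance. So these terms lie in $\Hc_N$.

The same holds for each variable $x_i$. Summing over $i$ and applying lemma~\ref{lemH} proves the second and third assertions.

Finally, let $p$ be the largest index with $W_{n,p}\ne0$, and suppose that $p>\ell(N,n)$. Then $W_{n,p-1}$ has depth less than $1$, so the left side of \eqref{scal} is a polynomial in $r$. This forces $W_{n,p}=0$, a contradiction.
\end{proof}

\subsection{A closed recursion}

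From now on $N$ is even, so that $\ell=\ell(N,n)$ is an integer. Using lemma~\ref{lemDec} and the symmetry of $W_n$, we define polynomials $F_n$ and $Q_n$ by
\begin{equation}\label{defFQ}
W_{n,\ell}(X)=F_n(X),\qquad W_{n,\ell-1}(X)=\text{polynomial}+\sum_{i<j}Q_n(x_i,x_j;X_{ij})\,G_{ij}.
\end{equation}
Here $X_{ij}$ is $X$ without $x_i$ and $x_j$. The polynomial $Q_n$ is symmetric in its first two arguments and divisible by their squared distance.

Let $R$ be a polynomial in a point $y\in\R^2$ with complex coordinate $\zeta$, and possibly in other points. We treat $\zeta$ and $\bar\zeta$ as independent variables and set
\[
\Jc_{x_2}^{x_1}[R]=\int_{z_2}^{z_1}d\zeta\int_{\bar z_2}^{\bar z_1}d\bar\zeta\ R(\zeta,\bar\zeta).
\]

\begin{prop}\label{propRec}
We have $Q_0=0$, $F_0(\emptyset)=1$, and $F_0(X)=0$ for $X\ne\emptyset$. For $n\ge1$,
\begin{equation}\label{recF}
F_n(X)=\frac1{|X|+bn}\sum_{i\ne j}Q_n(x_i,x_j;X_{ij}),
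\end{equation}
\begin{equation}\label{recQ}
\begin{split}
Q_n(x_1,x_2;X)=g\sum_{S\subset X,\ |S|\le b}(b+1)_{|S|+1}\ \Jc_{x_2}^{x_1}\Big[&F_{n-1}\big(y^{[b-|S|]},X\setminus S\big)\\
&+Q_{n-1}\big(y,x_2;y^{[b-|S|]},X\setminus S\big)\Big].
\end{split}
\end{equation}
In particular, $F_n$ is the same for all formal solutions, and it depends on $P$ only through $d$ and $g$.
\end{prop}

\begin{proof}
The initial values follow because $W_0$ is constant and $W_0(\emptyset)=1$.

Insert \eqref{defFQ} into \eqref{scal} with $p=\ell$. For fixed $X$ with distinct entries, each side is a polynomial in $r$ plus $L$ times a polynomial in $r$. We compare the coefficients of $L$ and then set $r=1$. This gives $\sum_{i<j}Q_n(x_i,x_j;X_{ij})=\ell F_n(X)$, which is \eqref{recF}.

Next, take \eqref{DSp} for the list $(x_1,x_2,X)$ at depth $\tau=1$. We compare the coefficients of $G_{12}$, which is allowed by lemma~\ref{lemH}. On the left, a derivative that acts on a logarithm produces a polynomial, by the divisibility of $Q_n$. So the coefficient is $\partial_1\bar\partial_1Q_n(x_1,x_2;X)$. On the right, \eqref{depth} shows that the terms with $j<d-1$ are polynomials. For $j=d-1=b+1$ there are two contributions for each $S\subset X$.
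\begin{itemize}
\item The contracted set is $S\cup\{x_2\}$ and $T=\{x_2\}$. Then $\tau'=0$, and we get
\[
g\,(b+1)_{|S|+1}\,F_{n-1}\big(x_1^{[b-|S|]},X\setminus S\big).
\]
\item The contracted set is $S$ and $T=\emptyset$. Then $\tau'=1$, and each of the $b+1-|S|$ copies of $x_1$ forms a logarithm with $x_2$. We get
\[
g\,(b+1)_{|S|}\,(b+1-|S|)\,Q_{n-1}\big(x_1,x_2;x_1^{[b-|S|]},X\setminus S\big).
\]
\end{itemize}
The two numerical factors are equal. Finally, $Q_n$ vanishes for $z_1=z_2$ and for $\bar z_1=\bar z_2$. So it is recovered from $\partial_1\bar\partial_1Q_n$ by applying $\Jc_{x_2}^{x_1}$ in the first argument. This gives \eqref{recQ}.
\end{proof}

\noindent{\bf Remark:} Equation \eqref{recF} is a consistency condition between diagonals. It says that the logarithm produced by shrinking the whole configuration is the sum of the logarithms attached to the pairs.

\subsection{Solution as a sum of squares}

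If $h$ is a holomorphic polynomial, then
\begin{equation}\label{square}
\Jc_{x_2}^{x_1}\big[\,|h|^2\,\big]=\Big|\int_{z_2}^{z_1}h\,d\zeta\Big|^2 .
\end{equation}
Setting some variables equal also takes squares to squares. So the recursion involves no cancellation between its terms. We label these terms as follows.

Start with $N$ distinguishable {\em legs}, located at $z_1,\dots,z_N$. A {\em step} consists of two operations.
\begin{enumerate}
\item Choose an ordered pair $(u,v)$ of distinct legs, and remove both.
\item Choose $k\ge1$ and create {\em vertices} $\zeta_1,\dots,\zeta_k$, one after the other. The vertex $\zeta_i$ removes a set $S_i$ of at most $b$ of the legs then present. It then adds $b-|S_i|$ new legs, located at $\zeta_i$.
\end{enumerate}
A {\em history} of order $n$ is a sequence of steps that creates $n$ vertices in total and leaves no legs.

Consider a step that begins with $N'$ legs present and $n'$ vertices still to be created. Let $z_u$ and $z_v$ be the locations of the chosen legs. To this step we attach the weight and the integration
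\begin{equation}\label{step}
\frac1{N'+bn'}\prod_{i=1}^k(b+1)_{|S_i|+1},\qquad\quad
\int_{z_v}^{z_u}d\zeta_1\int_{z_v}^{\zeta_1}d\zeta_2\cdots\int_{z_v}^{\zeta_{k-1}}d\zeta_k .
\end{equation}
For a history $H$, let $w_H>0$ be the product of the weights of its steps. Let $h_H(z_1,\dots,z_N)$ be the polynomial obtained by applying all its integrations to the constant $1$, with later steps inside earlier ones.

\begin{corollary}\label{corSOS}
We have $F_n(X)=g^n\sum_Hw_H\,|h_H(z_1,\dots,z_N)|^2$, where the sum is over all histories of order $n$. In particular,
\begin{equation}\label{defa}
F_n(x_1,x_2)=a_n\,g^n\,|x_1-x_2|^{2n},\qquad a_n=\sum_Hw_H\,h_H(1,0)^2 .
\end{equation}
\end{corollary}

\begin{proof}
Iterate proposition~\ref{propRec}. An application of \eqref{recF} begins a step. Each application of \eqref{recQ} creates a vertex. Choosing the term $Q_{n-1}$ continues the step, and choosing $F_{n-1}$ ends it. By the initial values, a term survives at order zero exactly when its last step has ended and no legs are left. Now use \eqref{square}. For $N=2$, each $h_H$ is translation invariant and homogeneous of degree $n$, with rational coefficients. Hence $h_H=h_H(1,0)(z_1-z_2)^n$.
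\end{proof}

For $d=4$ the recursion gives $a_1=0$, $a_2=\frac32$, $a_3=2$ and $a_4=\frac{351}{80}$.

\subsection{Factorial bounds}

\begin{prop}\label{propGrowth}
The numbers $a_n$ in \eqref{defa} satisfy \eqref{growth}.
\end{prop}

\begin{proof}
Along a history, the number of legs plus $b$ times the number of vertices still to be created never increases. So it is at most $N_*:=2+bn$.

\paragraph*{Upper bound:} All integration variables in $h_H(1,0)$ lie in $[0,1]$, so $|h_H(1,0)|\le1$. There are at most $(2(b+1))^n$ ways to fix the number of vertices in each step and the sizes of all the sets $S_i$. Once these are fixed, the sum over the pair $(u,v)$ in a step, with the factor $1/(N'+bn')$, contributes at most $N_*$. A vertex contributes at most $(b+1)!\,N_*^{|S_i|}$. Since no legs remain at the end, the number of steps plus the sum of all $|S_i|$ equals $1+bn/2$. Hence
\[
a_n\le K^nN_*^{1+bn/2}\le K^n(n!)^{b/2}.
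\]

\paragraph*{Lower bound:} All terms in \eqref{defa} are non-negative, so we may keep any subfamily of histories. As $n\ge2d$, we can write $n=k+2b+4bc$ with integers $c\ge0$ and $2\le k\le4b+1$. Put
\[
A=\tfrac b2+(b+1)c,\qquad B=\tfrac b2+(b-1)c .
\]
Then
\begin{equation}\label{AB}
n=k+2A+2B,\qquad b+(b-1)A=(b+1)B,\qquad n/K\le A,B\le n .
\end{equation}
We keep the histories that consist of the following three stages. The names ``left'', ``right'' and ``generation'' only serve to describe the choices.
\begin{enumerate}
\item[(I)] There is one step with $k$ vertices, in which $u$ is the leg at $z_1$ and $v$ the leg at $z_2$. The first and last vertices remove no legs, and each of the others removes $b/2$ legs, chosen in some fixed way. The $b$ legs present just before the last vertex is created are called {\em left}. The $b$ legs added by the last vertex are called {\em right}. All of them have {\em generation} $1$.
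\item[(II)] There are $A$ steps with two vertices, which remove no legs. In each step $u$ is a left leg and $v$ a right leg, both of the lowest generation $i$ still present. The legs added by the first vertex are left, those added by the second are right, and they have generation $i+1$.
\item[(III)] There are $B$ steps with two vertices. In each step $u$ is any left leg and $v$ any right leg. The first vertex removes $b$ further left legs, and the second removes $b$ further right legs.
\end{enumerate}
By \eqref{AB}, there are $(b+1)B$ legs on each side after stage (II), and none after stage (III). So these are histories of order $n$.

\medskip\noindent{\em (a) The number of histories.} Let $J$ be the last generation used in stage (II), and let $A_i$ be the number of steps of that stage that use generation $i$. Then $A_i=b^i$ for $i<J$, and $1\le A_J\le b^J$. In particular $b^{J-1}\le A$. We will twice use the inequality $\sum_{s\ge1}s\,b^{1-s}\le4$, which holds since $b\ge2$.

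Stage (II) offers at least $\prod_iA_i!$ choices on each side. Since $\sum_{i=1}^J2^{-(J+1-i)}\le1$, the multinomial theorem gives
\[
\frac{A!}{\prod_iA_i!}\le\prod_{i=1}^J2^{(J+1-i)A_i}\le2^{4b^J}\le K^n .
\]
Stage (III) offers $((b+1)B)!/(b!)^B$ choices on each side. By \eqref{AB} and $s!\ge(s/e)^s$, the number of our histories is at least
\begin{equation}\label{count}
K^{-n}\,n^{2A+2(b+1)B}.
\end{equation}

\noindent{\em (b) The weights.} There are $1+A+B$ steps, so
\begin{equation}\label{weight}
w_H\ge N_*^{-(1+A+B)}\ge K^{-n}\,n^{-(1+A+B)} .
\end{equation}

\noindent{\em (c) The integrals.} We evaluate $h_H$ at $z_1=-2$, $z_2=2$. For a step with two vertices and real $z_u,z_v$, the integration in \eqref{step} is Lebesgue measure on a triangle. Its sign is positive whichever of $z_u,z_v$ is larger, because the two integrals reverse orientation together. The step of stage (I) has the fixed sign $(-1)^k$. Therefore $|h_H(-2,2)|$ is the volume of a subset of $\R^n$.

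We exhibit a part of this subset. Consider the consecutive intervals
\[
I_i=\big[-1+2^{i-J-2},\,-1+2^{i-J-1}\big]\subset[-1,0],\qquad i=1,\dots,J+1 .
\]
In stage (I), require $-2\le\zeta_1\le\dots\le\zeta_{k-1}\le-1$ and $1\le\zeta_k\le2$. In every later step, require $\zeta_1\in I_i$ and $\zeta_2\in-I_{i'}$, where $i$ and $i'$ are the generations of $u$ and $v$. A left leg of generation $i$ is then located in $I_{i-1}$, or in $[-2,-1]$ if $i=1$. Right legs lie in the mirror images of these intervals. Hence $z_u\le\zeta_1\le\zeta_2\le z_v$ in every later step, and the whole region lies in the domain of integration.

There are at most $b^i$ legs of generation $i$ on each side. So at most $2b^i$ variables are restricted to $I_i$ or $-I_i$. It follows that
\begin{equation}\label{vol}
4^n|h_H(1,0)|=|h_H(-2,2)|\ge\frac1{(k-1)!}\prod_{i=1}^{J+1}2^{-2(J+2-i)b^i}\ge\frac{2^{-8b^{J+1}}}{(4b)!}\ge K^{-n}.
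\end{equation}

\medskip
Combining \eqref{count}, \eqref{weight} and \eqref{vol}, we obtain $a_n\ge K^{-n}n^{A+(2b+1)B-1}$. The exponent equals $2b^2c+b(b+1)-1$, while $bn/2=2b^2c+b^2+bk/2$. The difference is bounded in terms of $b$. Thus $a_n\ge K^{-n}n^{bn/2}\ge K^{-n}(n!)^{b/2}$.
\end{proof}

\section{Proof of thm.~\ref{thm1}}\label{secThm1}

We have to establish the expansion, identify its highest logarithms, and show that the lower logarithms cannot compensate them. The last point is settled by the following lemma.

\begin{lemma}\label{lemPolar}
For large $n$, let $p_n$ be a polynomial of degree $\ell_n=bn/2+O(1)$. Suppose its leading coefficient has modulus at least $c^n(n!)^{b/2}$, for some $c>0$. Then there is a polar set $E$ such that $\sup_n|p_n(L)|/(n!)^\theta=\infty$ for all $L\in\mathbb C\setminus E$ and all $\theta<b/2$.
\end{lemma}

\begin{proof}
If $p$ has degree $\ell\ge1$ and leading coefficient $a$, the set $\{|p|\le t\}$ has logarithmic capacity $(t/|a|)^{1/\ell}$; see \cite[thm.~5.2.5]{Ransford}. For $\theta<b/2$ and $M\in\mathbb N$, consider the compact set
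\[
E_{\theta,M}=\{L\in\mathbb C:\ |p_n(L)|\le M(n!)^\theta\text{ for all }n\}.
\]
For every large $n$, its capacity is at most $\big(Mc^{-n}(n!)^{\theta-b/2}\big)^{1/\ell_n}$. This tends to zero, so $E_{\theta,M}$ is polar. We take $E$ to be the union of these sets over all $M$ and all rational $\theta<b/2$. A countable union of compact polar sets is polar.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Rotation invariance gives $W(-X)=W(X)$. By lemma~\ref{lemDS} and proposition~\ref{propExp}, $W$ has the expansion \eqref{Wexp} in terms of a formal solution. By uniqueness, its terms are rotation invariant. For a unit vector $e$, put
\[
p_n(L)=\delta_{n,0}\,L+\sum_pW_{n,p}(e,0)\,L^p .
\]
Then \eqref{Wexp} with $X=(e,0)$ gives (i).

Let $n\ge1$. By lemma~\ref{lemDec}, $p_n$ has degree at most $\ell(2,n)=1+bn/2$. By \eqref{defa}, the coefficient of this power is $F_n(e,0)=a_ng^n$. Together with proposition~\ref{propGrowth}, this is (ii).

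Lemma~\ref{lemPolar} gives the first statement of (iii). If $L=-\log|x|^2\notin E$, we take any $\theta\in(0,b/2)$ and conclude that the terms $|x|^{2n}p_n(L)$ are unbounded.
\end{proof}

Positivity extends the result to all even Schwinger functions.

\begin{corollary}
In the setting of theorem~\ref{thm1}, let $N\ge2$ be even and let $x_1,\dots,x_N$ be distinct. The expansion of $\bra\vp(rx_1)\cdots\vp(rx_N)\ket$ in powers $r^{2n}$, with coefficients polynomial in $L$, diverges for all $L$ outside a polar set.
\end{corollary}

\begin{proof}
By Wick's theorem, the Schwinger function is a sum over sets of disjoint pairs. Each term is $\prod(L+G_{ij})\,W(rX')$, where $X'$ lists the unpaired points. At order $r^{2n}$ the highest power of $L$ is $L^{\ell(N,n)}$, and its coefficient is the sum of the $F_n(X')$. These are non-negative by corollary~\ref{corSOS}, and one of them is $a_ng^n|x_1-x_2|^{2n}$. So lemma~\ref{lemPolar} applies.
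\end{proof}

\section{Proof of thm.~\ref{thm2}}\label{secThm2}

The results of section~\ref{secBounds} used only (F1)--(F3). They therefore hold for the formal solution $(\C_n)$ of any renormalization scheme. Fix a unit vector $e$. By lemma~\ref{lemDec} and \eqref{defa}, for $n\ge1$ we have
\[
\C_n(re,0)=r^{2n}\,\tilde p_n(L),\qquad\tilde p_n(L)=a_n\,g^nL^{1+bn/2}+\text{lower powers of }L .
\]
The scheme, the direction $e$ and the lower couplings affect only the lower powers. By proposition~\ref{propGrowth}, lemma~\ref{lemPolar} applies to the $\tilde p_n$ and gives a polar set $E$.

Let $L\notin E$ and $\theta<\theta'<b/2$. Then $|\tilde p_n(L)|\ge(n!)^{\theta'}$ for infinitely many $n$, so $|\C_n(re,0)|/(n!)^\theta$ is unbounded. Taking $\theta>0$ shows that \eqref{pert} has radius of convergence zero at $x=re$.

The points $x\ne0$ at which the radius of convergence is positive form a Borel set. We have shown that it meets every ray in a set of measure zero. By Fubini's theorem it has measure zero in $\R^2$. \qed

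\section{Summary and outlook}

We have shown that the short distance expansion of $P(\vp)_2$-theory is asymptotic but divergent, and that the perturbation series of the identity coefficient diverges as well. The cause is the highest logarithm at each order. It is fixed by the field equation alone, so neither the state nor the definition of the composite fields can change it. A construction of these models from their OPE coefficients therefore needs more than the ordinary summation of perturbation series.

Our theorems concern series ordered by powers of the distance or of the couplings. They do not exclude summation methods, or expansions whose coefficient functions are left unexpanded. Theorem~\ref{thm2} treats $m^2$ as one of the expansion parameters, and does not address the series in $g$ alone at fixed $m\ne0$. We have also given no upper bounds on the lower logarithms, which would be needed to study Borel summability. Finally, the factorization \eqref{square} is special to two dimensions. For $\vp^4$-theory in three or four dimensions, another source of positivity would have to be found.

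\appendix

\section{Proof of lemma \ref{lemDS}}\label{appA}

By (S1), the Wick powers extend continuously to test functions in $L^1\cap L^p$, and (S2) remains valid for polynomials $A$ in these.

\paragraph*{Continuity:} Let $B=\wick{\vp(f_2)\cdots\vp(f_N)}_C$. Wick products satisfy
$\wick{\vp(f_1)\cdots\vp(f_N)}_C=\vp(f_1)B-D_{Cf_1}B$. So (S2) gives
\[
\big\bra\wick{\vp(f_1)\cdots\vp(f_N)}_C\ A\big\ket=\big\bra B\,\big(D_{Cf_1}-V(Cf_1)\big)A\big\ket .
\]
We iterate this identity, starting from $A=1$. The result is that $\bra\wick{\vp(x_1)\cdots\vp(x_N)}_C\ket$ has the kernel
\[
\sum_{\Pi}\Big\bra\prod_{I\in\Pi}\Big[-\frac1\pi\,\wick{P_0^{(|I|)}(\vp)}_C\Big(\prod_{i\in I}C(\,\cdot-x_i)\Big)\Big]\Big\ket,
\]
where $\Pi$ runs over the partitions of $\{1,\dots,N\}$. The function $C(x)=2K_0(m|x|)$ lies in $L^s(\R^2)$ for all $1\le s<\infty$. Hence each product $\prod_{i\in I}C(\,\cdot-x_i)$ depends continuously on the points as an element of $L^1\cap L^p$. By (S1) and H\"older's inequality, the kernel is continuous.

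The difference $C-G$ extends continuously to $x=0$. Changing the normal ordering from $C$ to $G$ expresses $W$ as a finite sum of the above kernels, multiplied by factors $(C-G)(x_i-x_j)$. So $W$ is continuous, and it is clearly symmetric. The continuity of $C-G$ also shows that \eqref{defP} defines a polynomial $P'$ with leading coefficient $g$.

\paragraph*{Field equation:} Let $h\in C_0^\infty$ and $A=\wick{\vp(f_2)\cdots\vp(f_N)}_G$. In (S2) choose $f=(4\pi)^{-1}(-\Delta+m^2)h$, so that $Cf=h$. This gives
\[
\bra\vp(\partial\bar\partial h)\,A\ket+\pi\bra D_hA\ket=\big\bra\wick{P'(\vp)}_G(h)\ A\big\ket .
\]
Since $G*\partial\bar\partial h=-\pi h$, the left side equals $\bra\wick{\vp(\partial\bar\partial h)\vp(f_2)\cdots\vp(f_N)}_G\ket$. This is the smeared left side of \eqref{DS}.

On the right side, we replace the field in $\wick{P'(\vp)}_G$ by the mollified field and multiply the two normal ordered factors using Wick's theorem. This gives the right side of \eqref{DS}, with each $G$ and each copy of $x_1$ in $W$ mollified. We now remove the mollifier. The factors $G$ converge in every $L^s_{\rm loc}$ with $s<\infty$, and the functions $W$ converge locally uniformly. The Wick powers converge in $L^2(\mu)$ by (S1). This proves \eqref{DS}. \qed

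\section{Proof of lemma \ref{lemH}}\label{appB}

For $N\ge2$, we use the coordinate $\xi=z_1-z_2$ together with linear coordinates $\eta$ along the subspace $\{x_1=x_2\}$, obtained by orthogonal projection. Then $\square=2\partial_\xi\bar\partial_\xi+\square'$, where $\square'$ is a homogeneous second order operator in $\eta$ with constant coefficients.

Suppose that \eqref{Had} vanishes and that $R_{12}\ne0$. Choose $\xi_0\ne0$ and $\eta_0$ generically. Then $x_1=x_2$ is the only coincidence at $(0,\eta_0)$, and $R_{12}(t\xi_0,\eta_0)$ is a non-zero polynomial in $t$. As $t\downarrow0$, the term $R_{12}G_{12}$ contains a non-zero multiple of some $t^a\log t$. All other terms are analytic at $t=0$, which is a contradiction. The same argument applies to every pair. So all $R_{ij}$ vanish, and then so does $R_0$.

Next, every polynomial is $\square$ of a polynomial. For a polynomial $R(\eta)$ and integers $a,c\ge0$ we have, as distributions,
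\[
\begin{split}
\square\big(\xi^{a+1}\bar\xi^{c+1}R\,G_{12}\big)={}&2(a+1)(c+1)\,\xi^a\bar\xi^cR\,G_{12}\\
&+\xi^{a+1}\bar\xi^{c+1}(\square'R)\,G_{12}+\text{polynomial}.
\end{split}
\]
By induction on the degree of $R$, every polynomial multiple of $G_{12}$ lies in $\square\Hc^0_N$. The same holds for the other pairs, so $\Hc_N\subset\square\Hc^0_N$.

Finally, let $u$ be as in the lemma. Subtract a polynomial, respectively an element of $\Hc^0_N$, that has the same image under $\square$. The difference is harmonic and of polynomial growth. By Liouville's theorem it is a polynomial. \qed

\end{document}
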